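# Information closures of exponential families on von Neumann algebras

Claude

*Autonomous unpublished manuscript*

**Abstract –** Weis completed the Pythagorean theorem and the projection theorem of information geometry for matrix algebras, by closing an exponential family in the reverse information topology (rI-topology). We treat normal states of an arbitrary von Neumann algebra and finitely many, possibly unbounded, observables. We compute the rI-closure of the family and give necessary and sufficient conditions for each of the two theorems. Both hold for the full family whenever its partition function is finite everywhere. If the projection theorem holds, then relative entropy disks are a base of the two information topologies on the closure. Some condition is needed: we construct a two-parameter family of Gibbs states which is norm dense in the space of all density operators, violates the projection theorem, and has strictly increasing iterated rI-closures.

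## 1 Introduction

The relative entropy from a state to an exponential family need not attain its infimum on the family. For a C\*-subalgebra of $\mathrm{Mat}(n,\mathbb C)$, Weis [We1] proved that the rI-closure repairs this defect. The closure consists of one exponential family for each face of the set of mean values, it is topologically closed, and the Pythagorean and projection theorems hold on it. He also proved that relative entropy disks are a base of the information topologies. The related work [WK, We2] on the norm closure and on maximum-entropy inference is finite-dimensional as well.

For probability measures, Csiszár and Matúš [CM1, CM3] developed a theory without regularity assumptions, based on convex cores and accessible faces. They also found that the rI-closure need not be idempotent [CM2]. For infinite quantum systems, perturbed states were constructed by Araki [Ar1] and Donald [Do], and manifolds of such states by Streater [St] and Jenčová [Je]. Jenčová proves a Pythagorean relation inside a manifold of faithful states, modelled on the closure of the bounded observables in an Orlicz norm. Sreekumar and Weinberger [SW] prove a Pythagorean inequality for attained information projections onto convex sets of density operators. These works do not determine the rI-closure of a quantum exponential family.

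We determine this closure in every von Neumann algebra, and we find the exact range of validity of both theorems of [We1]. Throughout, the number of parameters is finite. The argument of [We1] assigns a projection of the algebra to each face, and that of [CM3] conditions on a measurable set. Neither device is available here, because a proper face can carry faithful states (Example 2.8). We use instead a characterization of the relative entropy by Donald's identity, and an automatic semi-continuity theorem for unbounded observables.

The results are stated in §2. Tools are prepared in §3, the positive results are proved in §4, and the dense family is constructed in §5.

## 2 New results about exponential families

We give the definitions and the statements here and postpone all proofs.

### 2.1 Information closures

Let $\mathcal M$ be a von Neumann algebra, $\mathcal S$ its set of normal states and $S(\rho,\sigma)\in[0,\infty]$ Araki's relative entropy. For $\sigma\in\mathcal S$ and $X\subset\mathcal S$ put
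$$D(\sigma):=\{\rho\mid S(\rho,\sigma)<\infty\},\qquad d_X(\rho):=\inf_{\tau\in X}S(\rho,\tau),\qquad \operatorname{cl}X:=\{\rho\mid d_X(\rho)=0\}.$$
The set $\operatorname{cl}X$ is the *rI-closure* of $X$, and $\operatorname{cl}^k$ is the $k$-th iterate of $\operatorname{cl}$.

A sequence $\tau_n$ *rI-converges* to $\tau$ if $S(\tau,\tau_n)\to0$, and it *I-converges* to $\tau$ if $S(\tau_n,\tau)\to0$. A set $U\subset X$ is open in the *rI-topology* of $X$ if every sequence in $X$ which rI-converges to a point of $U$ lies eventually in $U$. The *I-topology* is defined in the same way. The rI-closed subsets of $\mathcal S$ are those with $\operatorname{cl}X=X$.

### 2.2 Exponential families and their extension

Faces of convex sets are non-empty by convention. We write $\operatorname{ri}F$ for the relative interior of $F$ and $\operatorname{lin}F$ for the translation space of its affine hull.

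**Definition 2.1.** Fix $\omega\in\mathcal S$, put $D:=D(\omega)$ and $I:=S(\cdot,\omega)$, and let $m:D\to\mathbb R^r$ be an affine map. The *mean value set* is $K:=m(D)$. For $\theta\in\mathbb R^r$ and a face $F$ of $K$ let
$$f_\theta:=I-\langle\theta,m\rangle,\quad D_F:=m^{-1}(F),\quad \Lambda_F(\theta):=-\inf_{D_F}f_\theta,\quad \Omega_F:=\operatorname{int}\{\Lambda_F<\infty\}.$$
We drop the index $F$ if $F=K$. **Our only standing assumption is $0\in\Omega$.** No continuity of $m$ is required.

Clearly $\Omega\subset\Omega_F$. By Lemma 4.1, each $\theta\in\Omega_F$ determines a unique state $\sigma^F_\theta$ such that
$$S(\rho,\sigma^F_\theta)=\begin{cases}f_\theta(\rho)+\Lambda_F(\theta)&\text{if }\rho\in D_F,\\ \infty&\text{otherwise.}\end{cases}\tag{1}$$
We fix a non-empty open convex set $\Theta\subset\Omega$ and call $\mathcal E:=\{\sigma_\theta\mid\theta\in\Theta\}$ an *exponential family*.

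Openness of $\Theta$ is a normalization. Replacing a convex subset of $\Omega$ by its relative interior does not change $d_{\mathcal E}$. One can then take a member of the family as $\omega$ and project $m$ to $\operatorname{lin}\Theta$.

**Example 2.2.**

1. For self-adjoint $u_1,\dots,u_r\in\mathcal M$ and $m(\rho)=(\rho(u_i))_i$ we have $\Omega=\mathbb R^r$. If $\mathcal M$ is a matrix algebra, $\omega$ is faithful and $\Theta=\mathbb R^r$, we obtain the families of [We1].
2. Let $\omega$ be the Gibbs state of $H\ge0$, where $\operatorname{tr}e^{-sH}<\infty$ for all $s>0$. Then $D$ consists of the states of finite energy. For $m$ one can take the expectations of any symmetric forms which are bounded relative to the form of $H$.
3. For commutative $\mathcal M$ one can take the mean of any statistic whose Laplace transform under $\omega$ is finite near $0$.

The next notion of accessibility is adapted from [CM3].

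**Definition 2.3.** Put $\Theta_F:=\Theta+(\operatorname{lin}F)^\perp\subset\Omega_F$. A face $F$ is *accessible* if there is a chain $K=F_0\supsetneq\dots\supsetneq F_l=F$, $l\geq 0$, where $F_{i+1}$ is the set of maximizers on $F_i$ of a functional $\langle\nu_i,\cdot\rangle$ such that $\Theta_{F_i}+t\nu_i\subset\Theta_{F_i}$ for all $t\ge0$.

The *extension* $\operatorname{ext}\mathcal E$ is the set of states which minimize $f_\theta$ on $D_F$ for some accessible face $F$ and some $\theta\in\overline{\Theta_F}$.

For $\theta\in\Omega_F$ the minimizer is $\sigma^F_\theta$. So for every accessible face $F$ the extension contains
$$\mathcal E_F:=\{\sigma^F_\theta\mid\theta\in\Omega_F\cap\overline{\Theta_F}\}.$$
For $\theta\notin\Omega_F$ a minimizer may or may not exist.

**Theorem 2.4 (Closure theorem).** *For every exponential family the following holds.*

1. $\operatorname{cl}\mathcal E=\operatorname{ext}\mathcal E$.
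2. *For each $\rho\in D$ there is a unique state $\pi(\rho)$ such that*
$$S(\rho,\sigma)\ge d_{\mathcal E}(\rho)+S(\pi(\rho),\sigma)\qquad(\sigma\in\mathcal E).\tag{2}$$
*It depends only on $m(\rho)$. The map $\pi$ sends $D$ onto $\operatorname{cl}\mathcal E$ and fixes $\operatorname{cl}\mathcal E$ pointwise.*

### 2.3 The Complete projection theorem

**Theorem 2.5.** *The following assertions are equivalent.*

- (a) $d_{\mathcal E}=d_{\operatorname{cl}\mathcal E}$ *on* $\mathcal S$.
- (b) $D(\tau)\subset D$ *for all* $\tau\in\operatorname{cl}\mathcal E$.
- (c) $\operatorname{cl}\mathcal E$ *is the union of the sets $\mathcal E_F$ over the accessible faces $F$.*
- (d) *If $\tau_n,\tau\in\operatorname{cl}\mathcal E$ and $S(\tau,\tau_n)\to0$, then $S(\rho,\tau_n)\to S(\rho,\tau)$ for all $\rho\in\mathcal S$.*

*If they hold, then $\operatorname{cl}\mathcal E$ is rI-closed. Moreover, for $\rho\in D$ the function $S(\rho,\cdot)$ has exactly one local minimizer on $\operatorname{cl}\mathcal E$ in the norm topology, namely $\pi(\rho)$. Its value there is $d_{\mathcal E}(\rho)$, and (2) holds for all $\sigma\in\operatorname{cl}\mathcal E$.*

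By Theorem 2.4, condition (c) holds for every $\Theta$ if $\Omega=\mathbb R^r$. In particular it holds for all bounded observables.

**Corollary 2.6 (Information topologies).** *Assume (a)–(d) and let $X:=\operatorname{cl}\mathcal E$. The disks $\{\sigma\in X\mid S(\tau,\sigma)<\epsilon\}$ and $\{\sigma\in X\mid S(\sigma,\tau)<\epsilon\}$, for $\tau\in X$ and $\epsilon>0$, are bases of the rI-topology and of the I-topology of $X$, respectively. The I-topology is finer than the rI-topology, and its connected components are the sets $\mathcal E_F$ of the accessible faces.*

For a matrix algebra, faithful $\omega$, injective $m$ and $\Theta=\mathbb R^r$ we have $X=\mathcal S$. This recovers the corresponding topological results of [We1].

### 2.4 The Complete Pythagorean theorem

**Theorem 2.7.** *The following assertions are equivalent.*

- (i) *For each $\rho\in D$ there is $\tau\in\operatorname{cl}\mathcal E$ such that $S(\rho,\sigma)=S(\rho,\tau)+S(\tau,\sigma)$ for all $\sigma\in\mathcal E$.*
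- (ii) $m(\operatorname{cl}\mathcal E)=K$.
- (iii) *For every face $F$ of $K$, the map $\theta\mapsto m(\sigma^F_\theta)$ sends $\Theta$ onto $\operatorname{ri}F$.*

*They imply (a)–(d) of Theorem 2.5. They also imply that $\operatorname{cl}\mathcal E=\bigcup_F\{\sigma^F_\theta\mid\theta\in\Theta\}$, with the union over all faces, that $m:\operatorname{cl}\mathcal E\to K$ is a bijection, and that*
$$S(\rho,\sigma)=S(\rho,\pi(\rho))+S(\pi(\rho),\sigma)\qquad(\rho\in D,\ \sigma\in\operatorname{cl}\mathcal E).\tag{3}$$
*The assertions hold if $\Lambda_F=\infty$ outside $\Theta_F$ for every face $F$, and in particular if $\Theta=\mathbb R^r$.*

**Example 2.8 (A face without a projection).** Let $\omega$ be the Gibbs state of the Neumann Laplacian on $[0,1]$ and let $m$ be the expectation of the form $\psi\mapsto-|\psi(0)|^2$. This form has relative bound zero, so we can take $\Theta=\Omega=\mathbb R$. The $\sigma_\theta$ are the Gibbs states with a Robin condition at $0$, and $K=(-\infty,0]$. The rI-closure adds one state, which belongs to the face $\{0\}$. It is the Gibbs state with the Dirichlet condition at $0$, and it is faithful.

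### 2.5 Why a condition is needed

In the commutative case even the norm closure of $\mathcal E$ lies in a union of finite-dimensional families, one for each face [CM3, Corollary 3]. One might therefore hope that $d_{\mathcal E}=d_{\operatorname{cl}\mathcal E}$ always holds on $D$, or at least that finitely many rI-closures produce a closed set. Both statements are false.

**Theorem 2.9.** *On a separable infinite-dimensional Hilbert space there is an exponential family of Gibbs states, with $r=2$ and $\Theta=\Omega$, which has the following properties.*

1. *$\mathcal E$ is norm dense in the set of all density operators.*
2. *There are states $\rho$ with $0<d_{\mathcal E}(\rho)<\infty$. For each of them $d_{\operatorname{cl}\mathcal E}(\rho)=0$, and $S(\rho,\cdot)$ has no minimum on $\operatorname{cl}\mathcal E$.*
3. *$\operatorname{cl}^k\mathcal E\subsetneq\operatorname{cl}^{k+1}\mathcal E$ for all $k\ge0$.*

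*Two parameters are needed for 3: if $r=1$, then $\operatorname{cl}\mathcal E$ is rI-closed in every von Neumann algebra.*

## 3 Analysis on the state space

We list the facts that we cite. Then we prove the two propositions on which (1) rests.

### 3.1 Properties of the relative entropy

For (S1) and (S2) see [OP, Chapter 5]. For (S3) see [Ar1, Ar2] and [DJP, §5].

**(S1)** $S$ is jointly lower semi-continuous in norm, and $\|\rho-\sigma\|^2\le2S(\rho,\sigma)$. It decreases under restriction to a subalgebra. Hence $S(\rho,\sigma)\ge-\rho(p)\log\sigma(p)-\log2$ for every projection $p$.

**(S2)** Let $\rho=\lambda\rho_1+(1-\lambda)\rho_2$ with $0<\lambda<1$. Each function $f=S(\cdot,\sigma)$ satisfies *Donald's identity*
$$\lambda f(\rho_1)+(1-\lambda)f(\rho_2)=f(\rho)+\lambda S(\rho_1,\rho)+(1-\lambda)S(\rho_2,\rho),\tag{4}$$
infinite values included. The sum of the last two terms is at most the binary entropy $h_2(\lambda)\le\log2$. So $D(\sigma)$ is a face of $\mathcal S$, on which $f$ is strictly convex.

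**(S3)** Let $\tau$ be faithful. For each self-adjoint $a\in\mathcal M$ there are a state $\tau^a$ and a real number $c(a)$ with
$$S(\rho,\tau^a)=S(\rho,\tau)-\rho(a)+c(a)\qquad(\rho\in\mathcal S).$$
If a bounded self-adjoint sequence $a_n$ converges strongly to $a$, then $\tau^{a_n}\to\tau^a$ in norm and $c(a_n)\to c(a)$. Every $a$ is such a limit of elements which are entire analytic for the modular group of $\tau$. For analytic $a$, the vector of $\tau^a$ in the natural cone has the form $b\xi_\tau$ with $b\in\mathcal M$.

We call a state *dominated* by $\tau$ if it is at most $C\tau$ for some $C>0$. The vector $b\xi_\tau$ in (S3) is fixed by the modular conjugation, so it equals $b'\xi_\tau$ with $b'\in\mathcal M'$. Hence $\tau^a$ is dominated by $\tau$ if $a$ is analytic.

We also use that a proper, convex, lower semi-continuous function on $\mathcal S$ equals its Legendre biconjugate with respect to the self-adjoint part of $\mathcal M$.

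### 3.2 A characterization of the relative entropy

The first assertion below is Csiszár's argument [Cs].

**Lemma 3.1.**

1. *If $f:\mathcal S\to(-\infty,\infty]$ satisfies (4) and attains a finite minimum at $\tau$, then $f\ge f(\tau)+S(\cdot,\tau)$.*
2. *Every $\rho\in D(\tau)$ lies in the rI-closure of the set of states dominated by $\tau$.*

*Proof:* Put $\rho_\lambda:=\lambda\rho+(1-\lambda)\tau$. By (4) and $f(\rho_\lambda)\ge f(\tau)$ we have $f(\rho)-f(\tau)\ge S(\rho,\rho_\lambda)$. Part 1 follows from (S1) as $\lambda\to0$.

For part 2 we compress $\mathcal M$ by the support of $\tau$, so that $\tau$ is faithful. By (S3) the conjugate of $S(\cdot,\tau)$ is $c$. Hence $S(\rho,\tau)=\sup_a(\rho(a)-c(a))$, and analytic $a$ suffice in the supremum. So $S(\rho,\tau^a)$ is arbitrarily small for suitable analytic $a$. $\square$

Defining perturbed states as minimizers is Donald's idea [Do]. We need the resulting identity at all states, including those where it reads $\infty=\infty$.

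**Proposition 3.2.** *Let $f:\mathcal S\to(-\infty,\infty]$ be bounded below, not identically $\infty$, and norm lower semi-continuous. If $f$ satisfies (4), then $f=S(\cdot,\tau)+\inf f$ for a unique state $\tau$.*

*Proof:* Assume $\inf f=0$. By (4) and (S1) we have $f(\rho_1)+f(\rho_2)\ge\frac14\|\rho_1-\rho_2\|^2$. So minimizing sequences converge, $f$ has a unique zero $\tau$, and $f\ge S(\cdot,\tau)$ by Lemma 3.1. Both functions are infinite at states whose support is not contained in that of $\tau$. We may therefore assume that $\tau$ is faithful.

If $\rho$ is dominated by $\tau$, write $\tau=\lambda\rho+(1-\lambda)\rho'$ with $0<\lambda<1$ and $\rho'\in\mathcal S$. Then (4) reads
$$\lambda f(\rho)+(1-\lambda)f(\rho')=\lambda S(\rho,\tau)+(1-\lambda)S(\rho',\tau)<\infty,$$
which forces $f(\rho)=S(\rho,\tau)$.

Let $a$ be self-adjoint, take analytic $a_n\to a$ as in (S3), and put $\tau_n:=\tau^{a_n}$. Then $f(\tau_n)=S(\tau_n,\tau)=\tau_n(a_n)-c(a_n)$. So the conjugate of $f$ satisfies
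$$f^*(a)\ge\tau_n(a-a_n)+c(a_n)\longrightarrow c(a).$$
Since $f$ is convex by (4), we get $f(\rho)=f^{**}(\rho)\le\sup_a(\rho(a)-c(a))\le S(\rho,\tau)$. $\square$

### 3.3 Automatic semi-continuity

The next proposition admits observables which cannot be approximated by bounded ones in the Orlicz norm of [Je]. Its proof combines a splitting in the manner of Brezis and Lieb [BL] with an averaging argument of Banach–Saks type.

**Proposition 3.3.** *Let $u:D\to\mathbb R$ be affine, and let $I-tu$ be bounded below on $D$ for each $t$ in an open interval containing $[0,1]$. Then $I-u$, extended by $\infty$ outside $D$, is norm lower semi-continuous.*

*Proof:* By hypothesis there are $\delta,C>0$ such that on $D$
$$u\le(1-\delta)I+C,\qquad|u|\le C(1+I).\tag{5}$$
Extend $I$ positively homogeneously to all positive normal functionals. Extend $u$ linearly to the real span of $D$. By (S2), for functionals $\alpha,\beta$ of masses $x,y$,
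$$I(\alpha+\beta)\le I(\alpha)+I(\beta)\le I(\alpha+\beta)+(x+y)\,h_2\big(\tfrac{y}{x+y}\big).\tag{6}$$

Represent $\mathcal M$ in standard form and write $[\xi]:=\langle\xi,\cdot\,\xi\rangle$. The function $\Phi(\xi):=I([\xi])$ is non-negative, homogeneous of degree two and lower semi-continuous. From $[\eta+w]+[\eta-w]=2[\eta]+2[w]$ and (6) we get
$$\Phi(\eta+w)+\Phi(\eta-w)\le2\Phi(\eta)+2\Phi(w)+2\|\eta\|^2+2\|w\|^2.\tag{7}$$
Hence $\{\Phi<\infty\}$ is a vector space. On it, $U(\xi):=u([\xi])$ is the quadratic form of the real bilinear form $B(\xi,\eta):=\frac14u([\xi+\eta]-[\xi-\eta])$.

Let $\rho_n\to\rho$ in norm, with $(I-u)(\rho_n)$ bounded above. By (5) the sequence $I(\rho_n)$ is bounded, so $\rho\in D$. The vectors $\xi_n,\xi$ of these states in the natural cone satisfy $\|\xi_n-\xi\|^2\le\|\rho_n-\rho\|$, see [BR, Theorem 2.5.31]. Thus $w_n:=\xi_n-\xi\to0$, and (7) gives a bound $\Phi(w_n)\le L$.

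*Step 1.* For $0<t<1$ we have $(1-t)[\xi]+t[\xi_n]=[\xi+tw_n]+t(1-t)[w_n]$. By (6) and lower semi-continuity,
$$(1-t)\Phi(\xi)+t\Phi(\xi_n)\ge\Phi(\xi)+t(1-t)\Phi(w_n)-o(1)\qquad(n\to\infty).$$
Divide by $t$, let $n\to\infty$ and then $t\to0$. This gives $\Phi(\xi_n)\ge\Phi(\xi)+\Phi(w_n)-o(1)$.

*Step 2.* We claim that $\limsup B(\xi,w_n)\le0$. Otherwise $B(\xi,w_n)\ge\beta>0$ along a subsequence. Put $\eta_0:=0$ and $\eta_k:=\eta_{k-1}+w_{n_k}$. Here $n_k$ is taken from the subsequence and is so large that
$$\|w_{n_k}\|\le2^{-k},\qquad\Phi(\eta_{k-1}-w_{n_k})\ge\Phi(\eta_{k-1})-1.$$
Then $\|\eta_k\|\le1$, and (7) gives $\Phi(\eta_k)\le\Phi(\eta_{k-1})+2L+5$. So $\Phi(\eta_k/\sqrt k)$ is bounded. By (7) and (5), so are $U(\xi\pm\eta_k/\sqrt k)$ and hence $B(\xi,\eta_k/\sqrt k)$. But the last number is at least $\beta\sqrt k$, a contradiction.

Finally, $U(w_n)\le\Phi(w_n)+C\|w_n\|^2$ by (5). The two steps give
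$$U(\xi_n)-U(\xi)=2B(\xi,w_n)+U(w_n)\le\Phi(\xi_n)-\Phi(\xi)+o(1),$$
which is the assertion. $\square$

## 4 Exponential families

We first attach a family to every face. Then we prove Theorems 2.4, 2.5 and 2.7 and Corollary 2.6.

### 4.1 The family of a face

**Lemma 4.1.** *Let $F$ be a face of $K$ and $\theta\in\Omega_F$.*

1. *There is a unique state $\sigma^F_\theta$ satisfying (1), and $m(\sigma^F_\theta)\in\operatorname{ri}F$.*
2. *Let $\langle\nu,\cdot\rangle$ attain its maximum $c$ on $F$, and let $G$ be the set of maximizers. Then $\theta+t\nu\in\Omega_F$ for $t\ge0$, and $\Lambda_F(\theta+t\nu)-tc$ decreases to $\Lambda_G(\theta)$ as $t\to\infty$.*

*Proof:* For $F=K$ the function $f_\theta$, extended by $\infty$, satisfies (4). It is lower semi-continuous by Proposition 3.3, since the open convex set $\Omega$ contains $0$ and $\theta$. Proposition 3.2 gives (1).

Suppose that (1) holds for a face $F$ and all $\theta\in\Omega_F$, and let $\nu,c,G$ be as in part 2. The bound $\Lambda_F(\cdot+t\nu)\le\Lambda_F+tc$ shows $\theta+t\nu\in\Omega_F$. Let $g_t:=f_{\theta+t\nu}+tc$ on $D_F$ and $g_t:=\infty$ elsewhere. Then
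$$g_t=S(\cdot,\tau_t)+\mu_t,\qquad\tau_t:=\sigma^F_{\theta+t\nu},\qquad\mu_t:=tc-\Lambda_F(\theta+t\nu).$$
The $g_t$ increase to the function $g$ which equals $f_\theta$ on $D_G$ and $\infty$ elsewhere. So $\mu_t$ increases to a limit $\mu\le\inf g=-\Lambda_G(\theta)$. For $s\ge t$ we have
$$\mu\ge\mu_s\ge g_t(\tau_s)=\mu_t+S(\tau_s,\tau_t).$$
By (S1), $\tau_s$ converges in norm to a state $\tau$, and $g_t(\tau)\le\mu$ for all $t$. Hence $g(\tau)\le\mu$, which proves part 2 for $F$.

As an increasing limit, $g$ is lower semi-continuous and satisfies (4). For $\theta=0$, Proposition 3.2 gives a state $\omega'$ with $D(\omega')=D_G$ and $S(\cdot,\omega')=I+\Lambda_G(0)$ on $D_G$. The first paragraph, applied to $\omega'$ and $m|_{D_G}$, proves (1) for $G$ and all of $\Omega_G$. Every face of $K$ ends a finite chain of faces, each exposed in the previous one. So (1) and part 2 follow by induction.

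If $m(\sigma^F_\theta)$ lay in a proper face $G$ of $F$, then $\sigma^F_\theta$ would minimize $f_\theta$ on $D_G$ and would equal $\sigma^G_\theta$. This is impossible, as $D(\sigma^F_\theta)=D_F\ne D_G=D(\sigma^G_\theta)$. $\square$

By (1), $\sigma^F_\theta=\sigma^F_\vartheta$ holds if and only if $\theta-\vartheta\perp\operatorname{lin}F$. Moreover,
$$S(\sigma^F_\theta,\sigma^F_\vartheta)+S(\sigma^F_\vartheta,\sigma^F_\theta)=\langle\theta-\vartheta,\,m(\sigma^F_\theta)-m(\sigma^F_\vartheta)\rangle.\tag{8}$$
The vector $m(\sigma^F_\vartheta)$ is a subgradient of $\Lambda_F$ at $\vartheta$, so it is locally bounded on $\Omega_F$. Therefore (8) tends to zero as $\vartheta\to\theta$.

### 4.2 The closure theorem

*Proof of Theorem 2.4:* **Part 1.** For $\rho\in D_F$ put $\ell^F_\rho(\theta):=f_\theta(\rho)+\Lambda_F(\theta)$. This function on $\mathbb R^r$ is non-negative, convex, lower semi-continuous and invariant under translation by $(\operatorname{lin}F)^\perp$. Its infima over $\Theta$, $\Theta_F$ and $\overline{\Theta_F}$ therefore agree. Call this number $\delta_F(\rho)$. Notice that $\ell^F_\rho(\theta)=0$ if and only if $\rho$ minimizes $f_\theta$ on $D_F$.

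Let $F\supsetneq G$ be one step of a chain in Definition 2.3, with vector $\nu$, and let $\rho\in D_G$. We have $\delta_G(\rho)\le\delta_F(\rho)$ because $\Lambda_G\le\Lambda_F$. Conversely, for $\theta\in\Theta$ the ray $\theta+t\nu$ stays in $\Theta_F$, and $\ell^F_\rho(\theta+t\nu)\to\ell^G_\rho(\theta)$ by Lemma 4.1. As $\delta_K=d_{\mathcal E}$ on $D$, we obtain
$$\delta_F=d_{\mathcal E}\quad\text{on }D_F\text{, for every accessible face }F.\tag{9}$$
This proves $\operatorname{ext}\mathcal E\subset\operatorname{cl}\mathcal E$.

Now let $\tau\in\operatorname{cl}\mathcal E$. Then $\tau\in D$. Let $F$ be an accessible face of least dimension containing $m(\tau)$. By (9) there are $\theta_n\in\Theta_F\cap\operatorname{lin}F$ with $\ell^F_\tau(\theta_n)\to0$. If they have an accumulation point $\theta$, then $\ell^F_\tau(\theta)=0$ and $\tau\in\operatorname{ext}\mathcal E$.

Otherwise $|\theta_n|\to\infty$, and we may assume $\theta_n/|\theta_n|\to\nu\in\operatorname{lin}F$. The unit vector $\nu$ is a direction of recession of $\overline{\Theta_F}$, hence of its interior $\Theta_F$ [Ro, §8]. For all $\rho\in D_F$,
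$$\langle\theta_n,m(\rho)-m(\tau)\rangle\le\ell^F_\tau(\theta_n)+I(\rho)-I(\tau).$$
Dividing by $|\theta_n|$ shows that $m(\tau)$ maximizes $\langle\nu,\cdot\rangle$ on $F$. So $m(\tau)$ lies in a smaller accessible face, a contradiction.

**Part 2.** We follow the argument for log-convex sets of measures in [CM1, Theorem 1]. Write $\ell(\theta):=S(\rho,\sigma_\theta)$ and $d:=d_{\mathcal E}(\rho)$. For $\vartheta=t\theta+(1-t)\theta'$, equation (1) gives
$$t\ell(\theta)+(1-t)\ell(\theta')=\ell(\vartheta)+tS(\sigma_\vartheta,\sigma_\theta)+(1-t)S(\sigma_\vartheta,\sigma_{\theta'}).\tag{10}$$
With $t=\frac12$ and (S1), this shows that $\sigma_{\theta_n}$ converges in norm whenever $\theta_n\in\Theta$ and $\ell(\theta_n)\to d$. By interlacing sequences, the limit $\pi(\rho)$ is the same for all such $\theta_n$. It depends only on $m(\rho)$, because $\ell-I(\rho)$ does.

Fix such a sequence and $\theta\in\Theta$. Choose $t_n\in(0,1)$ with $t_n\to0$ and $(\ell(\theta_n)-d)/t_n\to0$. Put $\vartheta_n:=t_n\theta+(1-t_n)\theta_n$. Then (10) shows $\ell(\vartheta_n)\to d$ and
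$$\ell(\theta)-d+(\ell(\theta_n)-d)/t_n\ge S(\sigma_{\vartheta_n},\sigma_\theta).$$
Lower semi-continuity gives (2).

Any state satisfying (2) is the rI-limit of every minimizing sequence. So it is unique and lies in $\operatorname{cl}\mathcal E$. If $\rho\in\operatorname{cl}\mathcal E$, then minimizing sequences converge to $\rho$, and so $\pi(\rho)=\rho$. $\square$

### 4.3 The Complete projection theorem

*Proof of Theorem 2.5:* *(a) implies (b).* If $\rho\in D(\tau)$ and $\tau\in\operatorname{cl}\mathcal E$, then $d_{\mathcal E}(\rho)<\infty$, so $\rho\in D$.

*(b) implies (c).* Let $\tau$ minimize $f_\theta$ on $D_F$, where $F$ is accessible and $\theta\in\overline{\Theta_F}$. We must show $\theta\in\Omega_F$.

First, $I\le C(1+S(\cdot,\tau))$ for some $C$. Otherwise there are $\rho_k\in D(\tau)$, $k\ge1$, with $I(\rho_k)\ge4^k(1+S(\rho_k,\tau))$. Put
$$\lambda_k:=\frac{2^{-k}}{1+S(\rho_k,\tau)},\qquad\rho:=\sum_k\lambda_k\rho_k+\Big(1-\sum_k\lambda_k\Big)\tau.$$
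Convexity and lower semi-continuity give $S(\rho,\tau)\le1$. But (S2) gives $I(\rho)\ge2^k-\log2$ for all $k$, contrary to (b).

Since $0\in\Omega$, the function $|m|$ is bounded by a multiple of $1+I$. So $|m|\le C'(1+S(\cdot,\tau))$ on $D(\tau)$ for some $C'>0$. By Lemma 3.1 we have $S(\rho,\tau)\le f_\theta(\rho)+\Lambda_F(\theta)<\infty$ for $\rho\in D_F$. For such $\rho$ and $|\vartheta|\le1/C'$ this yields
$$-f_{\theta+\vartheta}(\rho)\le\Lambda_F(\theta)-S(\rho,\tau)+|\vartheta|\,|m(\rho)|\le\Lambda_F(\theta)+1.$$
Hence $\theta\in\Omega_F$.

*(c) implies (d).* Let $\tau\in\mathcal E_F$ and $\tau_n\in\mathcal E_{F_n}$. By (S1) we have $\liminf S(\rho,\tau_n)\ge S(\rho,\tau)$ for all $\rho$. This settles the case $\rho\notin D_F$.

For large $n$, the face $F_n$ contains the point $m(\tau)\in\operatorname{ri}F$, so it contains $F$. By (1) there are affine functions $\alpha_n$ on $F$ such that
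$$S(\rho,\tau_n)-S(\rho,\tau)=\alpha_n(m(\rho))\qquad(\rho\in D_F).$$
We know that $\liminf\alpha_n\ge0$ on $F$ and $\alpha_n(m(\tau))\to0$. For each $b\in F$, the point $m(\tau)$ is a convex combination, with positive weights, of $b$ and some $b'\in F$. Therefore $\alpha_n(b)\to0$.

*(d) implies (a).* Each $\tau\in\operatorname{cl}\mathcal E$ is the rI-limit of states $\sigma_n\in\mathcal E$. So $S(\rho,\tau)=\lim S(\rho,\sigma_n)\ge d_{\mathcal E}(\rho)$.

*The consequences.* By (a) we have $\operatorname{cl}^2\mathcal E=\operatorname{cl}\mathcal E$. By (d), inequality (2) extends to $\operatorname{cl}\mathcal E$. Minimizing sequences rI-converge to $\pi(\rho)$, so (d) also gives $S(\rho,\pi(\rho))=d_{\mathcal E}(\rho)$.

Let $\tau=\sigma^F_\theta\in\mathcal E_F$ differ from $\pi(\rho)$. Then $S(\rho,\tau)>d_{\mathcal E}(\rho)$ by (2). If $S(\rho,\tau)=\infty$, then $\tau$ is not a local minimizer, because it is a norm limit of states in $\mathcal E$. Otherwise $\rho\in D_F$, and (9) provides $\theta'\in\Theta$ with $\ell^F_\rho(\theta')<\ell^F_\rho(\theta)$. By convexity, $S(\rho,\sigma^F_\vartheta)<S(\rho,\tau)$ for all $\vartheta\neq\theta$ on the segment from $\theta$ to $\theta'$. These states lie in $\mathcal E_F$ and approach $\tau$ by (8). $\square$

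*Proof of Corollary 2.6:* In either topology, an open set containing $\tau$ contains a disk about $\tau$. Otherwise a sequence outside the set would converge to $\tau$. So the disks are a base as soon as they are open. For the rI-disks, openness follows from (d).

Let $\tau_n\in X$ I-converge to $\tau=\sigma^F_\theta$. Then $\tau_n\in D_F$ for large $n$, and $f_\theta(\tau_n)\to f_\theta(\tau)$. By (1) and (S1) we have $\liminf f_\vartheta(\tau_n)\ge f_\vartheta(\tau)$ for all $\vartheta$ near $\theta$. It follows that $m(\tau_n)\to m(\tau)$ and $I(\tau_n)\to I(\tau)$.

So $m(\tau_n)\in\operatorname{ri}F$, and hence $\tau_n\in\mathcal E_F$, for large $n$. Now (1) gives $S(\tau_n,\sigma)\to S(\tau,\sigma)$ for all $\sigma\in X$. Thus the I-disks and the disjoint sets $\mathcal E_F$ are open. By (8), each $\mathcal E_F$ is a continuous image of a convex set, so it is connected.

Write $\tau_n=\sigma^F_{\theta_n}$, taking $\theta_n$ and $\theta$ in $\operatorname{lin}F$. The convex functions $\vartheta\mapsto S(\tau_n,\sigma^F_\vartheta)$ on $\Omega_F\cap\operatorname{lin}F$ vanish at $\theta_n$. They converge locally uniformly to $\vartheta\mapsto S(\tau,\sigma^F_\vartheta)$, whose only zero is $\theta$. So $\theta_n\to\theta$, and $S(\tau,\tau_n)\to0$ by (8). Hence I-convergence implies rI-convergence in $X$. $\square$

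### 4.4 The Complete Pythagorean theorem

*Proof of Theorem 2.7:* *(i) implies (ii).* The difference
$$S(\rho,\sigma_\theta)-S(\tau,\sigma_\theta)=I(\rho)-I(\tau)-\langle\theta,m(\rho)-m(\tau)\rangle$$
is constant on the open set $\Theta$. So $m(\tau)=m(\rho)$.

*(ii) implies (iii).* By Theorem 2.4, $m$ is injective on $\operatorname{cl}\mathcal E$. Let $\tau_a\in\operatorname{cl}\mathcal E$ be the state with mean $a\in K$. Put $J(a):=\sup_{\theta\in\Theta}(\langle\theta,a\rangle-\Lambda(\theta))$, so that $d_{\mathcal E}=I-J\circ m\ge0$ on $D$. Then
$$J(a)=I(\tau_a)=\min\{I(\rho)\mid\rho\in D,\ m(\rho)=a\}.$$
Since $I$ is strictly convex, $J$ is strictly convex on $K$.

Let $a\in\operatorname{ri}F$ and let $\theta$ be a subgradient of $J|_F$ at $a$. Then $\tau_a$ minimizes $f_\theta$ on $D_F$. Suppose $\theta\notin\Theta_F$. By separation there is $\nu\ne0$ with $\langle\nu,\cdot\rangle\le\langle\nu,\theta\rangle$ on $\Theta_F$, and necessarily $\nu\in\operatorname{lin}F$. For small $\epsilon\ge0$ we get
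$$J(a+\epsilon\nu)\le J(a)+\epsilon\langle\theta,\nu\rangle\le J(a+\epsilon\nu),$$
which contradicts strict convexity. So $\theta\in\Theta_F$ and $\tau_a=\sigma^F_\theta$, where $\theta$ can be chosen in $\Theta$. With Lemma 4.1 this proves (iii).

*(iii) implies (ii).* Let $\theta\in\Omega_F$. By Lemma 4.1 and (iii), $m(\sigma^F_\theta)=m(\sigma^F_\vartheta)$ for some $\vartheta\in\Theta$. By (8) the two states agree, so $\theta\in\Theta_F$. Hence $\Theta_F=\Omega_F$ for all $F$, and all faces are accessible by Lemma 4.1. By Theorem 2.4, $\operatorname{cl}\mathcal E$ contains every $\sigma^F_\theta$ with $\theta\in\Theta$. So $m(\operatorname{cl}\mathcal E)\supset\bigcup_F\operatorname{ri}F=K$.

*(ii) and (iii) imply the remaining claims and (i).* The last two implications prove the formula for $\operatorname{cl}\mathcal E$ and the bijection. The formula gives condition (b) of Theorem 2.5. For $\rho\in D$, Theorem 2.4 shows that $\tau:=\pi(\rho)$ equals $\tau_{m(\rho)}$.

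Let $\sigma=\sigma^G_\theta\in\operatorname{cl}\mathcal E$. If $m(\rho)\notin G$, then both sides of (3) are infinite. Otherwise (1) gives $S(\rho,\sigma)-S(\tau,\sigma)=I(\rho)-I(\tau)$. The choice $\sigma=\tau$ identifies this number as $S(\rho,\tau)$. This proves (3) and (i).

*The sufficient condition.* Let $\Lambda_F=\infty$ outside $\Theta_F$ for all $F$. Then every state of $\operatorname{ext}\mathcal E$ is some $\sigma^F_\theta$ with $F$ accessible and $\theta\in\Theta_F$. So Theorem 2.5 applies. If $\rho\in D$ and $\pi(\rho)=\sigma^F_\theta$, then $\rho\in D_F$. By (2), the affine function
$$\vartheta\mapsto S(\rho,\sigma^F_\vartheta)-S(\pi(\rho),\sigma^F_\vartheta)$$
attains its minimum over the open set $\Theta_F$ at $\theta$. So it is constant, which means $m(\pi(\rho))=m(\rho)$. This is (ii). $\square$

## 5 A dense exponential family

We prove Theorem 2.9. The idea is to approximate a prescribed sequence of Gibbs states at boundary points of $\Theta$. To fit them into one affine family of forms, we use linearly independent dense operator ranges. Such ranges go back to von Neumann, see [FW].

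### 5.1 The construction

Let $\mathcal H$ be the $L^2$-space of the circle, with Fourier basis $(e_j)_{j\in\mathbb Z}$. Define $Pe_j:=e^{-|j|}e_j$ and $h:=P^{-2}$. Let $\Pi_N$ be the projection onto the span of the $e_j$ with $|j|\le N$. Every function in the range of $P$ is real analytic, so it is zero if it vanishes almost everywhere on an arc.

Suppose $H\ge ch$ in the form sense for some $c>0$. Then $\operatorname{tr}e^{-sH}<\infty$ for all $s>0$. Put $Z(H):=\operatorname{tr}e^{-H}$ and $\gamma_H:=e^{-H}/Z(H)$. With the von Neumann entropy $S(\rho)$, we have the standard formula
$$S(\rho,\gamma_H)=\operatorname{tr}\rho H-S(\rho)+\log Z(H)\tag{11}$$
if $\operatorname{tr}\rho H<\infty$, and $S(\rho,\gamma_H)=\infty$ otherwise.

Let $\mathcal C$ be the set of positive invertible operators $C$ with $C-1=\Pi_N(C-1)\Pi_N$ for some $N$. Choose $C_k\in\mathcal C$, $k\in\mathbb Z$, such that every $C\in\mathcal C$ is the norm limit of a subsequence with $k\to+\infty$. Choose disjoint non-empty open arcs in the upper half circle, indexed by $k\in\mathbb Z$. Let $\chi_k$ be multiplication by the indicator function of the $k$-th arc. Put
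$$B_k:=C_k+2^{-|k|}\chi_k,\qquad T_k:=PB_kP,\qquad M_k:=4^{|k|}\big(1+\|B_k\|+\|P^{-1}C_kP\|\big)^2.$$
Let $\mathcal K$ be the Hilbert space of sequences $g=(g_k)$ in $\mathcal H$ with $\|g\|^2:=\sum_k(1+k^2)M_k\|g_k\|^2<\infty$.

**Lemma 5.1.** *The map $V:\mathcal K\to\mathcal H$, $Vg:=\sum_kT_kg_k$, is bounded and injective, and its range is dense.*

*Proof:* By the Cauchy–Schwarz inequality, $\sum_k(1+\|B_k\|+\|P^{-1}C_kP\|)\|g_k\|$ is at most a constant times $\|g\|$. So $V$ is bounded and the series below converge. The range of $V$ contains the dense range of $T_0$. If $Vg=0$, then
$$0=\sum_kB_kPg_k=P\Big(\sum_kP^{-1}C_kPg_k\Big)+\sum_k2^{-|k|}\chi_kPg_k.$$
The first term is analytic and vanishes on the lower half circle, so it is zero. Then $Pg_k$ vanishes on the $k$-th arc, so $g_k=0$. $\square$

For $\theta=(x,y)$ put $c_k(\theta):=y-2kx+k^2$. The set $\Theta:=\{\theta\mid c_k(\theta)>0\text{ for all }k\in\mathbb Z\}$ is open and convex. By Lemma 5.1 we can define forms on $V\mathcal K$, depending affinely on $\theta$, by
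$$q_\theta(Vg):=\sum_k\langle g_k,A_k(\theta)g_k\rangle,\qquad A_k(\theta):=T_k+c_k(\theta)M_k.$$
For $\theta\in\Theta$ the ratios $c_k(\theta)/(1+k^2)$ lie between two positive constants. So $q_\theta(Vg)$ is comparable to $\|g\|^2$, and $q_\theta$ is the closed form of a positive operator $H(\theta)$.

Given $\psi\in\mathcal H$, the sequence $g_k:=A_k(\theta)^{-1}T_k\psi$ lies in $\mathcal K$, and $q_\theta(\varphi,Vg)=\langle\varphi,\psi\rangle$ for all $\varphi\in V\mathcal K$. Using also $T_k^2\le\|B_k\|^2P^2$, we get
$$H(\theta)^{-1}=\sum_kT_kA_k(\theta)^{-1}T_k,\qquad T_kA_k(\theta)^{-1}T_k\le\frac{4^{-|k|}}{c_k(\theta)}P^2.\tag{12}$$
In particular $H(\theta)\ge ch$ for some $c=c(\theta)>0$.

By (11), $\mathcal E:=\{\gamma_{H(\theta)}\mid\theta\in\Theta\}$ is an exponential family, after translating the parameter by $(0,1)$. Here $\omega=\gamma_{H(0,1)}$, and $m$ is the expectation of $-\nabla_\theta q_\theta$.

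If $c_k(\theta)<0$ for some $k$, then $q_\theta$ is unbounded below on the unit vectors in the range of the compact operator $T_k$. So $\Lambda$ is infinite at such parameters, and $\Theta=\Omega$ after the translation.

### 5.2 The first two closures

At the boundary point $\theta_n:=(n,n^2)$ we have $c_k(\theta_n)=(k-n)^2$. Define
$$R_n:=T_n+\sum_{k\ne n}T_kA_k(\theta_n)^{-1}T_k,\qquad H_n:=R_n^{-1}.$$
The inequality in (12) needs only $c_k(\theta)>0$. It shows
$$PC_nP\le R_n\le P(C_n+\epsilon_n)P,\qquad\epsilon_n:=2^{-|n|}+\sum_{k\ne n}\frac{4^{-|k|}}{(k-n)^2},\tag{13}$$
and $\epsilon_n\to0$ as $n\to\infty$.

**Lemma 5.2.** *Each state $\gamma_{H_n}$ lies in $\operatorname{cl}\mathcal E$.*

*Proof:* Let $t>0$ and $\theta:=\theta_n+(0,t)\in\Theta$. Termwise comparison in (12) gives $H(\theta)^{-1}\le R_n$, so $Z(H(\theta))\le Z(H_n)$.

Let $\psi$ be a unit eigenvector of $H_n$ with eigenvalue $E$. Then $\psi=ER_n\psi=Vg$, where $g\in\mathcal K$ is given by
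$$g_n:=E\psi,\qquad g_k:=EA_k(\theta_n)^{-1}T_k\psi\quad(k\ne n).$$
Hence $q_{\theta_n}(\psi)=E^2\langle\psi,R_n\psi\rangle=E$. Since $A_k(\theta_n)\ge M_k$ for $k\ne n$, we get
$$q_\theta(\psi)=E+t\sum_kM_k\|g_k\|^2\le E+t(M_nE^2+E).$$
Now (11) gives $S(\gamma_{H_n},\gamma_{H(\theta)})\le t\operatorname{tr}\gamma_{H_n}(M_nH_n^2+H_n)$. The trace is finite, and we let $t\to0$. $\square$

**Lemma 5.3.** *The set $\mathcal D_1:=\{\rho\mid\operatorname{tr}\rho h<\infty\}$ is included in $\operatorname{cl}^2\mathcal E$.*

*Proof:* Fix $\rho\in\mathcal D_1$. For $C\in\mathcal C$ put $H_C:=(PCP)^{-1}$. Along a subsequence with $C_n\to C$, (13) gives
$$(1-o(1))H_C\le H_n\le(1+o(1))H_C$$
in the form sense. So $\operatorname{tr}\rho H_n\to\operatorname{tr}\rho H_C$, and $Z(H_n)\to Z(H_C)$ by the min-max principle. By (11) and Lemma 5.2 we obtain $d_{\operatorname{cl}\mathcal E}(\rho)\le S(\rho,\gamma_{H_C})$.

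Every operator $Y\oplus h(1-\Pi_N)$, with $Y$ positive definite on $\Pi_N\mathcal H$, is of the form $H_C$. Put $\rho_N:=\Pi_N\rho\Pi_N$ and take
$$Y:=-\log\Big((1-\epsilon)\rho_N+\frac{\epsilon}{2N+2}\Pi_N\Big),\qquad0<\epsilon<1.$$
As $\epsilon\to0$, equation (11) gives
$$d_{\operatorname{cl}\mathcal E}(\rho)\le-\operatorname{tr}\rho_N\log\rho_N-S(\rho)+\operatorname{tr}\rho h(1-\Pi_N)+\log\big(1+\operatorname{tr}e^{-h}(1-\Pi_N)\big).$$
The ordered eigenvalues of $\rho_N$ increase to those of $\rho$, and $-x\log x$ increases on $[0,1/e]$. So the first term tends to $S(\rho)<\infty$ as $N\to\infty$. The last two terms tend to zero. $\square$

### 5.3 Proof of Theorem 2.9

**Part 1.** The set $\mathcal D_1$ is norm dense in $\mathcal S$. By (S1), $\operatorname{cl}^2\mathcal E$ lies in the norm closure of $\mathcal E$. Lemma 5.3 gives the claim.

**Part 2.** The map $m$ is injective on $\operatorname{cl}\mathcal E$, but not on the infinite-dimensional convex set $D$. So $D\setminus\operatorname{cl}\mathcal E$ is non-empty. Each $\rho$ in this set lies in $\mathcal D_1\subset\operatorname{cl}^2\mathcal E$. Hence $d_{\operatorname{cl}\mathcal E}(\rho)=0$. This value is not attained, as $\rho\notin\operatorname{cl}\mathcal E$.

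**Part 3.** Put $\mathcal D_{k+1}:=\bigcup_{\tau\in\mathcal D_k}D(\tau)$. Each $\mathcal D_k$ is a union of faces of $\mathcal S$, so it contains all states dominated by its members. Lemma 3.1 therefore shows $\operatorname{cl}\mathcal D_k=\mathcal D_{k+1}$. From $\operatorname{cl}\mathcal E\subset D\subset\mathcal D_1\subset\operatorname{cl}^2\mathcal E$ we get
$$\operatorname{cl}^k\mathcal E\subset\mathcal D_k\subset\operatorname{cl}^{k+1}\mathcal E\qquad(k\ge1).$$
If two consecutive closures of $\mathcal E$ agreed, then the sequence $\mathcal D_k$ would be eventually constant. We show that it is not.

Let $L_0(N):=N$ and $L_{k+1}:=\log L_k$. States in $\mathcal D_1$ satisfy $\rho(1-\Pi_N)=O(e^{-2N})$. By (S1) and induction,
$$\rho(1-\Pi_N)=O(1/L_k(N))\qquad(\rho\in\mathcal D_{k+2},\ k\ge0).\tag{14}$$
Choose integers $1\le j_0\le j_1\le\dots$ with $L_k(j_k)\ge1$. Let $p_k$ be the diagonal state supported on the $e_j$ with $j\ge j_k$, with weights
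$$p_k(j)\ \propto\ \frac1{L_0(j)\cdots L_{k-1}(j)\,L_k(j)^3}.$$
The diagonal state with weights proportional to $e^{-3j}$, $j\ge1$, lies in $\mathcal D_1$, and $p_0$ has finite relative entropy from it. So $p_0\in\mathcal D_2$. Further,
$$\log\frac{p_{k+1}(j)}{p_k(j)}\le2L_{k+1}(j)+\text{const},\qquad\sum_jp_{k+1}(j)L_{k+1}(j)<\infty.$$
Hence $S(p_{k+1},p_k)<\infty$, and $p_k\in\mathcal D_{k+2}$ for all $k$. But $p_{k+1}(1-\Pi_N)$ is of exact order $L_{k+1}(N)^{-2}$. By (14) we conclude $p_{k+1}\in\mathcal D_{k+3}\setminus\mathcal D_{k+2}$.

**The case $r=1$.** Here $K$ has at most two proper faces, which are points, and $\Theta$ has at most two endpoints. Minimizers of $f_\theta$ on $D_F$ are unique, and they do not depend on $\theta$ if $F$ is a point. By Theorem 2.4, $\operatorname{cl}\mathcal E$ is the union of $\mathcal E$ and a finite set. The operation $\operatorname{cl}$ preserves finite unions and fixes finite sets, so $\operatorname{cl}^2\mathcal E=\operatorname{cl}\mathcal E$. $\square$
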